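# Which glassy $p$-spin models can be optimized?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finding ground states is known to be NP-hard for several particular Ising spin glasses with multispin interactions. We determine the complexity of this problem for every periodic model with finite-range interactions, for all $p$ and in all space dimensions. Either the model becomes a matching problem once clusters of bounded size are summed out, or it is NP-hard even with couplings in $\{-1,0,1\}$. For hard models that do not decouple, the transfer-matrix exponent is optimal under the exponential time hypothesis.

## I. Introduction

Ising models with random multispin interactions serve as models of structural glasses [1]. They also describe error correction in topological quantum codes [2,3], where a ground state corresponds to a most likely error. In both settings one would like to know which geometries permit fast exact optimization.

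For $p=2$ the answer is governed by planarity. Planar spin glasses can be solved by matching, whereas three-dimensional ones are NP-hard [4]. Istrail extended the hardness result to nonplanar crystal lattices [5].

For $p>2$, lattices have been treated one at a time. Thomas and Katzgraber showed that the two-dimensional three-spin model is NP-hard, using very strong couplings to confine domain walls to prescribed channels [6]. Walters and Turner [7] and Gu, Wang, and Kubica [8] proved hardness of decoding the hexagonal color code, which corresponds to $\pm J$ couplings on the triangular lattice. Reference [8] also treats two surface-code problems. Additive inapproximability [9] and approximation schemes [10] followed. These hardness proofs use gadgets drawn for a specific lattice. Classifications of planar constraint problems [11] let the graph be part of the input, and so do not decide the question for a given lattice.

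Here we classify all periodic finite-range models, with any unit cell and any mixture of interaction orders. Unless P = NP, matching after a local elimination of spins accounts for every tractable case that is not effectively one-dimensional. The algorithm is of a known kind [12,13]. Our contribution is the converse: whenever it does not apply, the gadgets for a hardness proof must exist. The essential gadget copies a bit three ways, as in Refs. [7,8,14], and we obtain it from a theorem of Seymour [15].

Section II defines the models and states the classification. Hardness is proved in Sec. III and the algorithm is given in Sec. IV, followed by applications in Sec. V.

## II. Disordered periodic $p$-spin models

### A. Walls and checks

Each cell of $\mathbb Z^d$ holds finitely many spins and $t$ interaction terms. A term $e$ multiplies the spins in a finite nonempty set $a_e$, and these sets are translation invariant. A sample of size $L$ consists of the terms in $L^d$ cells, with free boundaries:

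$$\mathcal H=-\sum_e J_e\prod_{i\in a_e}s_i . \tag{1}$$

The model is fixed, and the input is the list of rational couplings $J_e$.

We add sets modulo 2. Let $E$ be the set of all terms of the infinite lattice, and let $\langle X\rangle$ be the span of the $a_e$ with $e\in X$. A *wall* is the set of terms that change sign when some finite or infinite set of spins is flipped. Equivalently, it is the support of a linear functional on $\langle E\rangle$. A nonempty wall is *minimal* if it contains no other nonempty wall. A *check* is a finite set $z$ with $\sum_{e\in z}a_e=0$. A set is a wall exactly when it meets every check evenly.

The checks and the finite walls are modules over the Noetherian ring $\mathbb F_2[\mathbb Z^d]$, as in the algebraic theory of lattice codes [16]. They are therefore spanned by the translates of finitely many *elementary* checks and walls. We take the elementary walls to be minimal. Distances are measured between cells in the maximum norm, and $\rho\ge1$ bounds the diameters of all elementary checks and walls. Three facts are used throughout.

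**(F1)** *If a wall is the union of two sets more than $\rho$ apart, both are walls.* No elementary check meets both.

**(F2)** *If $Y\subseteq D$ is finite and every wall inside $D$ meets $Y$ evenly, then some check $z$ has $z\cap D=Y$.* Indeed, every functional vanishing on $\langle E\setminus D\rangle$ vanishes on $\sum_{e\in Y}a_e$, so this sum lies in $\langle E\setminus D\rangle$. We call $z$ a *witness* for $Y$.

**(F3)** *In a finite family of vectors, lying in a common minimal wall is a transitive relation, and its classes have independent spans.* This is the decomposition of a matroid into components [17].

A model is *connected* if any two terms are linked by a chain of overlapping elementary walls. In general the finite walls form a direct sum over the components of this relation, so the components can be optimized separately. Up to translation there are finitely many components, and each is a connected model on the lattice of translations that preserve it. If that lattice has rank zero or one, a transfer matrix solves the component in polynomial time. We therefore assume from now on that the model is connected and $d\ge2$.

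### B. The classification

The *interface* of a set $X$ of terms, and its dimension, are

$$I(X)=\langle X\rangle\cap\langle E\setminus X\rangle,\qquad \lambda(X)=\dim I(X). \tag{2}$$

We call $X$ *split* if $\lambda(X)=2$ and $X$ is the disjoint union of two sets with $\lambda=1$. A *cluster* is a finite set with $\lambda\le2$ that is not split.

Given a partition of $E$ into finite parts with $\lambda\le2$, replace each part $X$ by the nonzero vectors of $I(X)$. These at most three spin products are its *effective terms*. The star-triangle transformation is an example.

A model is *irreducible* if no finite set with $\lambda\le2$ contains a nonempty wall. A *decimation* is a periodic partition into clusters whose effective terms form an irreducible model.

Finally, a finite set $\Omega$ of terms is *matchable* if the restrictions of walls to $\Omega$ are exactly the even subgraphs of some graph with edge set $\Omega$. By Tutte's theorem, this fails precisely when the matroid of the vectors $a_e$, $e\in\Omega$, has one of the minors $F_7$, $F_7^*$, $M(K_5)$, $M(K_{3,3})$ [18].

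**Theorem.** *Every connected model with $d\ge2$ has a decimation. For any decimation the following hold.*

*(i) If every finite set of effective terms is matchable, ground states can be found in polynomial time for arbitrary couplings.*

*(ii) Otherwise, computing the ground-state energy is NP-hard for $J_e\in\{-1,0,1\}$. Under the exponential time hypothesis it cannot be done in time $2^{o(L^{d-1})}$.*

The exponential time hypothesis (ETH) says that 3-SAT has no subexponential algorithm [19]. A transfer matrix takes time $2^{O(L^{d-1})}$, so the exponent in (ii) is tight.

### C. Existence of a decimation

The *state* of $X$ in a wall $c$ is the restriction to $I(X)$ of the functional defining $c$. Two consequences of Eq. (2) are immediate.

**(F4)** *The set $c\cap X$ is a wall exactly when the state of $X$ is zero.* For finite $X$, the walls inside $X$ form a space of dimension $\mu(X)=\dim\langle X\rangle-\lambda(X)$.

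**(F5)** *If vectors $v_X\in\langle X\rangle$ from the parts of a partition sum to zero, then each $v_X$ lies in $I(X)$.* Hence functionals chosen part by part define a wall exactly when their states define a wall of the effective terms.

We next show that a small interface can enclose only a bounded region. Choose $r\ge\rho$ so that any two terms in equal or adjacent cells are linked by a chain of elementary walls within distance $r$ of both. For a box $B$, let $B^+$ be the set of terms within distance $r$ of $B$. Call $X$ *narrow at $B$* if, among the walls $c\subseteq B^+$, those for which $c\cap X$ is a wall form a subspace of codimension at most two. By (F4), a set with $\lambda\le2$ is narrow at every box. The *pieces* of $X$ are its components when terms at distance at most $\rho$ are joined.

**(F6)** *There is a constant $k$ with the following property. If $X$ is narrow at a box $B$ whose sides exceed $k$, then $X$ or its complement has at most $k$ terms in $B$. Moreover, every piece of $X$ contained in $B$ has $\lambda\le2$.*

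To prove this, call an elementary wall $c\subseteq B^+$ cut if it meets both $X$ and its complement. By minimality $c\cap X$ is then not a wall, so $c$ lies in one of at most three nonzero cosets. By (F1), cut walls more than $\rho$ apart lie in different cosets. The number of cells within distance $r$ of a cut wall is thus at most a constant $b\ge1$. Call these cells bad. For any other cell of $B$, its terms and those of its neighbors lie all in $X$ or all outside $X$.

If the sides of $B$ exceed $b$, then perpendicular to each axis there is a layer of $B$ without bad cells. The union of these layers is connected because $d\ge2$. A cell is joined to this union through good cells unless its lines along the first two axes both contain a bad cell. Those two bad cells determine it, so $k=tb^2$ suffices.

For a piece $X_1\subseteq B$, every state is attained by flipping finitely many spins, and hence by a sum $c$ of elementary walls meeting $X_1$. Such a sum lies in $B^+$ and satisfies $c\cap X=c\cap X_1$. Now (F4) gives $\lambda(X_1)\le2$, which proves (F6). Taking $B$ large shows that every finite set with $\lambda\le2$ has at most $k$ terms.

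The next two facts concern partitions into finite parts with $\lambda\le2$, and hold for any family of vectors. For a set $Y$ of effective terms, let $\tilde Y$ be the union of the parts having a majority of their effective terms in $Y$. Parts with no effective terms may be assigned at will.

**(F7)** *We have $\lambda(\tilde Y)\le\lambda(Y)$. A nonempty effective wall inside $Y$ comes from a wall inside $\tilde Y$ with a nonzero state on some part.*

A majority of the effective terms of $X$ spans $I(X)$, so (F5) gives $I(\tilde Y)\subseteq I(Y)$. A nonzero state equals 1 on a majority of the effective terms, which gives the second claim.

**(F8)** *Dividing a split part into its two halves preserves the sum of $\mu$. If all parts are clusters, every minimal effective wall lifts to a minimal wall.*

The first claim follows from $\dim\langle X\rangle\le\dim\langle X_1\rangle+\dim\langle X_2\rangle$ and $\mu(X)\ge\mu(X_1)+\mu(X_2)$.

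For the second, we show that each nonzero state of a cluster $X$ is attained by a functional on $\langle X\rangle$ with minimal nonempty support in $X$. If $\lambda(X)=1$, decompose any support attaining the state into minimal ones. If $\lambda(X)=2$, let $v_1,v_2$ be the two vectors on which the state equals 1, and consider the family $X\cup\{v_1,v_2\}$. A minimal wall of this family containing $v_1$ and $v_2$ gives the required functional. If there is none, (F3) gives $\langle X\rangle=\langle X_1\rangle\oplus\langle X_2\rangle$ with $v_i\in\langle X_i\rangle$. Then $I(X_i)=\{0,v_i\}$ and $X$ is split, a contradiction.

Lift an effective wall by using these minimal supports, and the empty set for zero states. A wall inside the lift takes all or none of each support. The lift is therefore minimal if the effective wall is. This proves (F8).

We can now construct a decimation. Consider the partitions of period $k\rho$ whose parts are finite, have $\lambda\le2$, and consist of one piece each. Single terms give such a partition. Choose one that maximizes the sum of $\mu$ per period and, subject to that, the number of parts per period. No part is split, since by (F1), (F6), and (F8) it could be replaced by the pieces of its halves.

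Suppose a finite set $Y$ of effective terms with $\lambda(Y)\le2$ contained a nonempty wall. By (F7) and (F1), some piece of $\tilde Y$ would contain a wall with a nonzero state on some part. This piece is a union of parts. By (F6) it has $\lambda\le2$ and diameter less than $k\rho$, so its periodic translates are disjoint. Merging each of them into one part would increase the sum of $\mu$. The effective model is therefore irreducible.

The effective model of any decimation is also connected. Otherwise its terms would form two sets with independent spans, with each cluster contributing to only one of them. By (F5) the original terms would separate in the same way.

## III. Models that are not matchable are NP-hard

We prove part (ii) in four stages. We first find a wall that carries one bit over long distances. We then show that a nonmatchable set makes this wall branch. From the branchings we build a small set of blocks, and with these we encode vertex cover.

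### A. Wires

A *wire* is a minimal wall $A$ consisting of finitely many orbits of a nonzero translation $x$, which we picture as pointing right. By (F2), any two terms of $A$ have a witness. By periodicity there is a constant $m\ge\rho$ such that a witness can be found within distance $m$ of the stretch of $A$ between them.

An *end* is the left or right half of a translate of $A$. A set *has* certain ends if it differs from their union in finitely many terms. Ends pointing the same way are always kept more than $2m$ apart. The witnesses show that a wall inside such a set contains all or none of a tail of each end. Treating each tail as one element makes the set finite, so that (F3) applies.

The wire is *mobile* if, for some $y$ independent of $x$, there is a wall whose ends are the right halves of $A$ and $A+y$. Adding translates of this wall and of $A$ then gives a wall with any two prescribed ends on the translates $A+jy$.

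*Every connected model with $d\ge2$ has a mobile wire.*

Let the *sheet* be the set of terms within distance $r$ of the plane $\mathbb Z^2$ of the first two axes. Write $\partial c$ for the set of elementary checks that $c$ meets oddly, and $\theta_u$ for translation by $u$.

We first find a wire in the sheet along any nonzero $x\in\mathbb Z^2$. Link a term $e$ of the plane to $e+x$ by elementary walls in the sheet. The $x$-translates of this chain form a tube. Choose one term from each orbit of the tube, and let $h_j$ be its image under $\partial$. This is a vector of Laurent polynomials in $\theta=\theta_x$. Each minimal dependent set of the $h_j$ over $\mathbb F_2(\theta)$ has a relation

$$\sum_j f_jh_j=0 \tag{3}$$

whose coefficients are Laurent polynomials with no common factor.

Some such relation has a coefficient that is not a monomial. Suppose otherwise. Choose a basis among the $h_j$ and let $M$ express the others in it. Exchanging one basis vector multiplies the determinant by a ratio of coefficients in Eq. (3). Any two bases are linked by exchanges, so every nonzero minor of $M$ is a monomial.

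Now join each nonbasis term of the tube to the basis terms in its relation. These relations span the finite walls of the tube, so each minimal finite wall lies in one component of the resulting graph. In particular $e$ and $e+x$ lie in the same component. The bipartite graph of nonzero entries of $M$ therefore has a cycle with nonzero net translation. A shortest such cycle has no chord. Its rows and columns give a minor equal to the sum of two different monomials, a contradiction.

Take a relation in which $f_1$, say, is not a monomial. The recurrence $f_1u=0$ has a nonzero two-sided binary solution $u$. The sequences $f_ju$ describe a wall, which is nonempty because the $f_j$ are coprime. It avoids the first orbit, so it lies in orbits whose $h_j$ are independent.

Independent orbits contain only finitely many walls, all periodic. Indeed, their matrix has a left inverse over $\mathbb F_2(\theta)$, so one nonzero polynomial annihilates all these walls. A minimal one is a wire.

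It remains to choose the direction $x$. Let $Q$ be the space of finite sets of elementary checks that meet the sheet, modulo the sets $\partial c$ for finite $c$ in the sheet. This is a finitely generated module over $R=\mathbb F_2[\mathbb Z^2]$, so it has finitely many associated primes [20]. An ideal containing $1+\theta_u$ and $1+\theta_v$ for independent $u,v$ has finite index. We can thus choose $x$ so that no associated prime of infinite index contains $1+\theta_{\ell x}$ for any $\ell\ge1$.

Let $A$ be any wire in the sheet with period $\ell x$, and let $\alpha\in Q$ be the class of $\partial$ applied to its right half. Then $(1+\theta_{\ell x})\alpha=0$. All associated primes of $R\alpha$ therefore have finite index, and $R\alpha$ is finite. Any vector of the plane then has a nonzero multiple $y$ with $\theta_y\alpha=\alpha$, which says that $A$ is mobile.

### B. A condition for matchability

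Seymour's theorem [15] reads as follows. *In a 3-connected, internally 4-connected binary matroid, any three elements lie in a common circuit, unless they form a cocircuit, or the matroid is graphic and they are edges with a common vertex.*

We apply it to the matroid whose circuits are the minimal walls of a finite family of vectors. Its cocircuits are the minimal checks, and it is graphic exactly when the family is matchable. The connectivity hypothesis says that every bipartition with $\lambda=j\le2$ has a side with fewer than $2^j$ elements.

Let $S$ be a finite family of vectors. In the manner of a tangle [21], let certain subsets with $\lambda\le2$ be called *small*, subject to three rules:

- Single elements are small.
- A subset of a small set is small if it has $\lambda\le2$.
- If $\lambda(X)\le2$, then $X$ or $S\setminus X$ is small.

Let $T\subseteq S$ be a minimal check that is not covered by three small sets. Let $\Omega\subseteq S$ be disjoint from every wall contained in a small set.

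*If no minimal wall contains three elements of $T$, then $\Omega$ is matchable.*

Partition $S$ into small sets, maximizing first the sum of $\mu$ and then the number of parts. By (F8) the parts are clusters. Let $S'$ be the set of distinct vectors among the effective terms.

Consider a bipartition of $S'$ with $\lambda=j\le2$. By (F7), one of its sides $Y$ has $\tilde Y$ small. This side contains no nonempty effective wall, because merging the parts in $\tilde Y$ would then increase the sum of $\mu$. Thus $\langle Y\rangle=I(Y)$ and $|Y|<2^j$. The connectivity hypothesis holds for $S'$.

For each part $X$, the vector $\sigma_X=\sum_{e\in T\cap X}a_e$ lies in $I(X)$ because $T$ is a check. At least four parts meet $T$. Since $T$ is minimal, any three of these parts give independent vectors $\sigma_X$. These are three distinct elements of $S'$ that do not form a check.

A minimal effective wall containing all three would lift, by (F8), to a minimal wall with an element of $T$ in each of the three parts. There is no such wall, so Seymour's theorem shows that $S'$ is matchable.

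Finally, an element $e\in\Omega$ lies in no wall inside its part $X$, so $a_e\in I(X)$. It is therefore zero or a member of $S'$. We obtain a graph for $\Omega$ from the graph for $S'$ by contracting unused edges, subdividing edges for repeated vectors, and adding pendant edges for zero vectors.

### C. Branching

A mobile wire *branches* if, for every $P$, some minimal wall has at least three ends, all pointing right, lying on translates $A+jy$ that are at least $P$ apart.

*In case (ii) of the theorem, the model has a branching wire.*

We first work in the effective model, with its own constants $\rho$, $r$, and $k$. It is connected and irreducible, and it has a nonmatchable finite set $\Omega$. Let $A$ be a mobile wire, and let $U$ be a wall whose ends are the right halves of $A$ and $A+y$. Put $N=3k+10$ and

$$U_j=\sum_{i=jP}^{(j+1)P-1}(U+iy),\qquad 0\le j\le 2N-2 . \tag{4}$$

The wall $U_j$ has two ends, on $A+jPy$ and $A+(j+1)Py$. For large $P$, the $N$ walls $U_0,U_2,\dots$ are more than $\rho$ apart. On each of their ends mark a term so far out that any wall inside that $U_j$ containing the tail also contains the mark.

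Choose a box $B$ with sides exceeding $k$ that contains all marks and all terms within distance $k\rho$ of $\Omega$. Let $S$ be $B^+\cup\bigcup_jU_j$, with a distant tail of each end treated as one element. Let $T$ be the set of these $2N$ tails.

The walls inside this set that have an even number of ends form a finite space. Represent each element of $S$ by its coordinate function on that space, so that these are precisely the walls of $S$. Sums of the $U_j$ realize every even subset of $T$, so $T$ is a minimal check of $S$.

Call $X\subseteq S$ small if it has $\lambda\le2$ in $S$ and at most $k$ terms in $B$. Every wall inside $B^+$ is a wall of $S$, so a set with $\lambda\le2$ in $S$ is narrow at $B$. The three rules now follow from (F6). We verify the conditions on $T$ and $\Omega$.

A small set $X$ contains marks of at most $k$ of the walls $U_0,U_2,\dots$. Suppose it contains a tail of one of the others. Then $U_j\cap X$ is not a wall, so $U_j$ gives $X$ a nonzero state. By (F1) and (F4), two such walls give different states, so there are at most three of them. Three small sets thus contain tails of at most $3(k+3)<N$ of these walls, and do not cover $T$.

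Suppose next that a wall inside a small set $X$ contains a term $e\in\Omega$. The piece of $X$ containing $e$ lies in $B$, since it would need more than $k$ terms of $B$ to leave. By (F6) it has $\lambda\le2$ in the effective model. By (F1) it contains a nonempty wall. This contradicts irreducibility.

Every elementary wall meeting $\Omega$ lies in $B$, so $\Omega$ is also nonmatchable in $S$. By Sec. III B, some minimal wall of $S$ has at least three ends, and hence at least four. If it is not minimal in the effective model, it is the disjoint union of exactly two minimal walls, each with an odd number of ends. One of these has at least three. Thus $A$ branches.

To return to the original model, use the lift of (F8), chosen periodically. It takes $A$ to a wire, preserves ends, and takes minimal walls to minimal walls. The lifted wire is mobile and branches.

The rest of the proof uses only that the model is connected and has a branching wire.

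### D. Building blocks

A *block* is a set of terms with finitely many ends. We enclose it, with a wide margin, in a box outside which it consists of straight ends. Two blocks are joined by placing a right end of one and a left end of the other on the same translate of $A$, and keeping the stretch between the boxes. Unrelated boxes and stretches are kept more than $2m$ apart.

Walls of the blocks that agree on the joined ends combine into a wall, because each elementary check sees only what it would see in a single block.

Witnesses also survive joining. In each block, all relations of the kind in (F2) follow from finitely many of them together with the wire witnesses along the tails. We fix witnesses for these finitely many relations and enlarge the box to contain them. In particular, a connected network of minimal walls is a minimal wall.

Call the wire *capped* if some wall has exactly one end. A minimal such wall is a *cap*. We need the following blocks.

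- *Steps and turns.* These are minimal walls with two ends, pointing in opposite directions for a step and in the same direction for a turn. If the wire is capped, they exist for any two ends: link two caps by a chain of elementary walls and apply (F3). If it is not capped, every wall with ends on the $A+jy$ has an even number of ends, since mobility lets us cancel ends in pairs. A wall with two such ends then contains a minimal wall with both.

- *Routes.* Fix steps with offsets $\pm y$ or, for a capped wire, with all unit offsets. Chains of steps follow any path of sufficiently small slope relative to $x$. For an uncapped wire the path must lie in the plane of $x$ and $y$. Turns reverse the direction. We choose turns and branchings whose ends are farther apart than the size of the step boxes. Their ends can then be spread out, outermost first, and routed freely.

- *Caps.* We can always pass to a capped wire. If $A$ is not capped, a branching wall has an even number of ends. Join neighboring ends in pairs until four remain. Route two to the left and two to the right, onto the same two translates of $A$. A periodic chain of copies is a new wire $A'$, and half of this chain closed by a turn is a cap. Two four-ended walls joined along one end have six ends. These can be routed in neighboring pairs into three arbitrarily distant ends of $A'$. So $A'$ is capped and branches, and we use it in place of $A$.

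- *Forks.* Capping the surplus ends of a branching wall gives minimal walls with three, two, or one end.

- *Couplers.* Choose an inclusion-minimal finite set $F$, disjoint from $A$, such that $A\cup F$ contains a one-ended wall $c$. It exists because $A$ is capped, and it is nonempty because $A$ is minimal. Every one-ended wall inside $A\cup F$ contains all of $F$. Adding $c$ shows that every other wall inside $A\cup F$ avoids $F$. Fix $g\in F$. By (F2), some check meets $A\cup F$ in exactly $g$ and one term on each tail. The walls $c$ and $c+A$ have opposite single ends, and both contain $g$.

All these blocks depend only on the model.

### E. Mapping from vertex cover

Let $\tau(G)$ be the size of a smallest vertex cover of a graph $G$. Computing it is NP-hard, and under the ETH it cannot be done in time $2^{o(n)}$ for graphs with $n$ edges [19]. As in Barahona's treatment of planar models in a field [4], we represent each vertex by one bit.

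We first prepare the graph. Replacing a vertex by a path $v'wv''$, with its edges divided between $v'$ and $v''$, raises $\tau$ by exactly one. This operation reduces all degrees to at most three.

For $d=2$, draw the graph on a grid of side $O(n)$. Replace each crossing by the constant-size planar crossover of Ref. [22], which raises $\tau$ by a fixed amount, and reduce the degrees again. For $d\ge3$, a graph with $O(n)$ edges and no isolated vertices can be embedded constructively as a minor of the $d$-dimensional grid of side $O(n^{1/(d-1)})$ [23]. With degrees at most three, this gives a drawing by internally disjoint paths.

In either case, subdivide every edge twice, which raises $\tau$ by one per edge. The resulting graph $G$ has no triangles and no adjacent vertices of degree three.

Apply a fixed linear map to the drawing so that no grid line is perpendicular to $x$. Magnify it and stretch it along $x$ by large constant factors. Follow each grid segment by a chain of steps. At each grid point in use, one of finitely many fixed arrangements of blocks connects the incident chains to each other or, at a vertex of $G$, to a fork. Insert one coupler in each edge.

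Let $W$ be the resulting finite set of terms. Choose a term $f_v$ in the fork of each vertex $v$, and let $g_{uv}$ be the distinguished term in the coupler of the edge $uv$. The network has two properties.

First, the fork at $v$, its routes, and the one-ended walls of the adjacent couplers form a finite wall $c_v\subseteq W$. Among the chosen terms, $c_v$ contains exactly $f_v$ and the $g_{uv}$ of the edges at $v$.

Second, adding the witnesses along an edge gives a check $z_{uv}$ with

$$z_{uv}\cap W=\{f_u,f_v,g_{uv}\}. \tag{5}$$

It stays near the drawn edge and its two vertices. Two such checks therefore intersect only if their edges share a vertex.

Set $J=-1$ on every $g_{uv}$, $J=+1$ on all other terms of the checks $z_{uv}$, and $J=0$ elsewhere. If $N_J$ couplings are nonzero, the ground-state energy is

$$E_0=-N_J+2\tau(G). \tag{6}$$

For the lower bound, the couplings on $z_{uv}$ multiply to $-1$ while its spin products multiply to $+1$. Every configuration thus has an unsatisfied term in every $z_{uv}$. The edges whose checks contain a given term meet pairwise, so they share a vertex because $G$ has no triangles. Choosing such a vertex for each unsatisfied term gives a vertex cover.

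For the upper bound, take a smallest cover $C$. Let $C'$ be a maximal independent subset of $C$ containing all its vertices of degree three. Starting from all spins up, flip spins so as to create the wall $\sum_{v\in C'}c_v$. By Eq. (5), the unsatisfied terms are the $f_v$ with $v\in C'$ and the $g_{uv}$ with $u,v\notin C'$.

Each edge of the latter kind has an endpoint in $C\setminus C'$. Such a vertex has degree at most two and a neighbor in $C'$, so it accounts for at most one of these edges. At most $|C|$ terms are unsatisfied, which proves Eq. (6).

The sample is constructed in polynomial time and has size $L=O(n^{1/(d-1)})$. The ground-state problem is therefore NP-hard, and an algorithm with run time $2^{o(L^{d-1})}$ would solve vertex cover in time $2^{o(n)}$. This proves part (ii).

## IV. Optimization method for matchable models

Part (i) follows by the decomposition technique of Refs. [12,13]. Pad the sample with zero couplings so that it is a union of clusters. For each cluster and each of its at most four states, find the lowest energy by enumeration.

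The Fourier expansion of this function of the state consists of a constant and one coupling for each effective term. By (F5), it remains to minimize the resulting effective Hamiltonian.

The effective terms of the sample are matchable, and a graph representing them can be found in polynomial time [18]. The task is then to find an even subgraph of least weight. Start from the edges of negative weight, and correct the odd degrees at least cost using the absolute values of the weights. This is a minimum-weight matching problem [24]. The optimal states select a configuration in each cluster, and the spins are recovered by solving linear equations modulo 2.

## V. Results for specific models

### A. Benchmark case: pair interactions ($p=2$)

For pair interactions the $a_e$ are the edges of a graph, and a finite set is matchable exactly when it is planar [17]. For irreducible lattices the theorem thus reduces to the planarity criterion of Refs. [4,5].

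For $p>2$ the matching graph need not be planar. Consider the square lattice with random bonds and random four-spin plaquette terms. Each plaquette term forms one check with its two horizontal bonds and another with its two vertical bonds. These span all checks, and each term lies in two of them. Taking them as vertices shows that every finite set is matchable, so this model is solvable in polynomial time.

### B. The three-spin model on any periodic tripartite lattice

*On every periodic tripartite triangulation of the plane, the three-spin model is NP-hard with $J\in\{-1,0,1\}$, and under the ETH it has no $2^{o(L)}$ algorithm.*

By Secs. III D and III E, it suffices to show that the model is connected and has a branching wire. We use only translations that preserve the three colors.

The triangles around a site form a check [6]. A set meeting all these checks evenly is a wall, since flips can be assigned triangle by triangle, consistently around every site. The wall of a single spin flip is minimal, because the checks at the neighboring sites tie consecutive triangles together. These walls overlap, so the model is connected.

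Label the colors by the three nonzero elements of $\mathbb F_2^2$. The *charge* of an end is the sum of the labels of the sites whose checks it meets oddly. A single triangle contributes zero. The charge is therefore unaffected by finite changes, and the charges of the ends of any wall sum to zero.

Choose $x$ as in Sec. III A, so that every wire along $x$ is mobile. Take an $x$-periodic walk through sites of one color, moving between the apexes of triangles that share an edge. The sum of these pairs of triangles is a wall whose charge is that color.

Given a nonzero linear form $\chi$ on the charges, take an $x$-periodic wall with $\chi\ne0$ and as few orbits as possible. It contains no nonempty finite wall. Otherwise we could divide that finite wall by the highest possible power of $1+\theta_x$ and sum its translates. The result would be a nonempty periodic wall of zero charge, which could be removed.

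By Sec. III A, our wall is therefore a finite disjoint union of wires, one of which has $\chi\ne0$. Repeating the argument with a form that vanishes on the charge just found gives two wires $A$ and $A'$ with different nonzero charges.

Take a turn with two distant right ends of $A$ and a turn with two distant left ends of $A'$. Link them by elementary walls. By (F3), some minimal wall has an end of each kind, and charge conservation forces it to have all four. Stack two copies and join their $A'$ ends in nested pairs. The result is a minimal wall with four distant ends of $A$, as required.

### C. The role of zero couplings

References [7,8] need no zero couplings on the triangular lattice, and our theorem does not imply that refinement. For general models, however, part (ii) becomes false if zeros are forbidden, unless P = NP.

Place two labels on each site of the square lattice. For every bond, and every nonempty subset of the four labels at its endpoints, introduce a term carrying that subset. Consider the finite sets of terms that carry each label an even number of times. Choose generators for them, finitely many up to translation. Introduce one spin for each generator, entering exactly the terms of that generator.

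The terms carrying a given label form a check. These span all checks, because every label is carried alone by some term. In a sample, the checks are spanned by those at sites with all four bonds present.

With $J=\pm1$, a ground state corresponds to a smallest set of terms that meets exactly the frustrated label checks oddly. One term can repair any labels at both endpoints of a bond. The problem is thus to cover the frustrated sites with the fewest bonds, which is solved by matching.

On the other hand, the model is connected through its single-label terms. A straight path of terms, each carrying the first labels of two neighboring sites, is a capped wire. A term with three labels, continued by three disjoint paths, makes this wire branch. The same model is therefore NP-hard once zero couplings are allowed.

## VI. Conclusions

We have classified the ground-state problem for all periodic finite-range Ising spin glasses. Each connected model in two or more dimensions either reduces to matching after a local decimation or is NP-hard with couplings in $\{-1,0,1\}$. In the hard case, the ETH rules out improving the transfer-matrix exponent by more than a constant factor. The three-spin model falls on the hard side on every periodic tripartite lattice.

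These results concern worst-case samples with free boundaries. We have not bounded the size of the smallest nonmatchable set in a hard model. The classification for undiluted $\pm J$ couplings, which Sec. V C shows to be different, remains open.
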